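# Arithmeticity of the monodromy of Lauricella's $F_C$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the monodromy group of Lauricella's hypergeometric system $F_C$ with rational parameters is arithmetic in two general situations. The first is the logarithmic case, where one of $a-b,c_1,\dots,c_n$ is an integer. Here the denominators are unrestricted, and for irreducible systems only two families built from Gauss's equation must be excluded. The second is the case of many variables: $32d^3$ effective variables suffice when the parameters have common denominator $d$. The results cover the unitary, symplectic and orthogonal types. They answer a question of Goto and Koike, and they apply to the banana Feynman integrals.

## 1. Introduction

Lauricella's system $E_C(a,b,c)$ is
$$\vartheta_k(\vartheta_k+c_k-1)f=x_k(\vartheta+a)(\vartheta+b)f\qquad(1\le k\le n),$$
where $\vartheta_k=x_k\partial_k$ and $\vartheta=\sum\vartheta_k$. For all parameters it has rank $2^n$ on the complement $X\subset\mathbb C^n$ of the hypersurface $x_1\cdots x_n\prod(1\pm\sqrt{x_1}\pm\dots\pm\sqrt{x_n})=0$ [HT].

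Let $\Gamma$ be its monodromy group. If the monodromy representation is reducible, $\Gamma$ means the image of its semisimplification. For rational parameters, $\Gamma$ preserves a lattice over a ring of cyclotomic integers, so restriction of scalars embeds it in some $GL_N(\mathbb Z)$. It is *arithmetic* if it has finite index in the integer points of its Zariski closure, and *thin* otherwise.

### Previous results

Goto [G1] found generators of $\pi_1(X)$. Goto and Kaneko [GKa] found further relations and a presentation for $n=3$, and Terasoma [Te] proved that presentation for all $n$. The monodromy matrices were computed in [G1, GM], and the finite irreducible groups were studied in [G2].

Goto and Koike [GKo] showed that the Zariski closure of $\Gamma$ is a classical group when its identity component is irreducible. They raised the question of arithmeticity for $a=b=\frac12$, $c_k=1$, which they settled for $n=2$. I know of no arithmeticity theorem for $F_C$ with general $n$.

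Much more is known for other hypergeometric systems. For Lauricella's $F_D$, Deligne and Mostow [DM] found non-arithmetic groups. Venkataramana [V1] proved arithmeticity when there are more than $2d$ branch points, all with exponents of exact denominator $d$. For ${}_nF_{n-1}$ both behaviours occur, even with maximally unipotent monodromy [SV, BT].

### New results

Put $c_0=a-b+1$ and
$$\delta=(-1)^{n+1}e^{2\pi i(c_1+\dots+c_n-a-b)},\qquad \nu=\min\bigl(n,\ \#\{0\le k\le n: c_k\notin\tfrac12+\mathbb Z\}\bigr).$$
The number $\nu$ counts the effective variables. It equals $n$ unless at least two of $c_0,\dots,c_n$ lie in $\frac12+\mathbb Z$.

**Theorem A.** *Let $a,b,c_1,\dots,c_n\in\mathbb Q$, and suppose that at least one of $c_0,\dots,c_n$ is an integer.*

1. *If the monodromy is irreducible, then $\Gamma$ is arithmetic whenever $\nu\ge3$, and also when $\nu=2$ and $\delta\ne-1$.*
2. *Without the irreducibility assumption, $\Gamma$ is arithmetic whenever $\nu\geq5$.*

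Both cases excluded in (1) contain infinitely many thin groups (§6).

**Theorem B.** *If $a,b,c_1,\dots,c_n\in\frac1d\mathbb Z$ and $\nu\ge32d^3$, then $\Gamma$ is arithmetic.*

In both theorems $\Gamma$ is commensurable with $G(\mathcal O_F)^{2^{n-\nu}}$. Here $F$ is a totally real field and $G$ is a special unitary, symplectic or special orthogonal group of $F$-rank at least 2. Both are defined explicitly in §2.

**Corollary C.**

1. *For $a=b=\frac12$, $c_k=1$ and every $n\ge3$, the group $\Gamma$ has finite index in an integral symplectic group ($n$ odd) or orthogonal group ($n$ even) of degree $2^n$.*
2. *Consider the generic-mass banana $D$-module of [BFGMT], with $n$ propagators, integer propagator powers and spacetime dimension $t$. Its semisimplified monodromy is arithmetic if $t$ is an even integer and $n\ge5$. It is also arithmetic if $t\in\mathbb Q\smallsetminus\mathbb Z$ and $n\geq q+5$, where $q$ is the order of $e^{\pi i(1-t)}$.*

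For $t=2$, part (2) concerns the periods of the banana Calabi–Yau families of every dimension $n-2\geq3$, starting with the Hulek–Verrill threefolds.

As in [V1], the strategy is to show that $\Gamma$ contains a lattice in a unipotent radical. In the symplectic case over $\mathbb Q$, which includes Corollary C(1) for odd $n$, one could instead combine the commutation relations of [GKa] with Zariski density and the criterion of [BDN]. That criterion does not cover orthogonal or unitary groups, or larger fields. For Theorem A we obtain unipotent elements from the copy of $F_C$ in $n-1$ variables that appears along a logarithmic divisor. For Theorem B we obtain them by averaging over many commuting copies of one reflection group.

## 2. An algebraic model

### 2.1 The model

Fix $n\ge1$, a root of unity $\theta$, and numbers $s_0,\dots,s_n\in2\cos(\pi\mathbb Q)$. Put
$$\delta=(-1)^{n+1}\theta^2,\qquad \eta=\theta s_0s_1\cdots s_n,\qquad V=\bigotimes_{k=1}^n\mathbb C[\tau_k^{\pm1}]/(\tau_k+\tau_k^{-1}-s_k).$$
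Write $e=1\in V$. The monomials $\tau^I=\prod_{k\in I}\tau_k$, for $I\subset\{1,\dots,n\}$, form a basis. Let $V_J$ be the subalgebra generated by the $\tau_k$ with $k\in J$. Let $v\mapsto v^*$ be the antilinear ring involution with $\tau_k^*=\tau_k^{-1}$.

Define linear forms $P,Q,\Omega$ on $V$ as the tensor products of the following forms on the factors:

| | $\tau_k^{-1}$ | $1$ | $\tau_k$ |
|---|---|---|---|
| $P$ | $0$ | $1$ | $s_k$ |
| $Q$ | $s_k$ | $1$ | $0$ |
| $\Omega$ | $-1$ | $0$ | $1$ |

Set
$$\varphi=P-\delta Q+\theta s_0\Omega,\qquad \langle v,w\rangle=\varphi(vw^*).$$
We have $P(v^*)=\overline{Q(v)}$ and $\Omega(v^*)=(-1)^n\overline{\Omega(v)}$. Hence
$$\langle w,v\rangle=-\delta\,\overline{\langle v,w\rangle},\qquad\langle e,e\rangle=1-\delta .$$
The table gives two rules that we use throughout:
$$\varphi(\tau^m)=0\quad\text{if each of }1,0,-1\text{ occurs among }m_1,\dots,m_n;\tag{1}$$
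$$\langle\tau_kr,r\rangle=s_k,\quad\langle r,\tau_kr\rangle=-\delta s_k\quad\text{for every monomial }r,\text{ if }n\ge2.\tag{2}$$

Write $R_r(v)=v-\langle v,r\rangle r$. The map $R_e$ and the multiplications by the $\tau_k$ are isometries. Let $\widetilde\Gamma$ be the group they generate, and call the elements of $\widetilde\Gamma e$ *roots*. Every monomial is a root.

**Proposition 2.1.** *Take $\theta=e^{\pi i(c_1+\dots+c_n-a-b)}$ and $s_k=2\cos\pi c_k$. The monodromy representation of $E_C$ has the same semisimplification as the representation on $V$ that sends the standard generators of $\pi_1(X)$ to $M_0=R_e$ and $M_k=e^{-\pi ic_k}\tau_k$.*

*Proof.* The operators $M_0v=v-\varphi(v)e$ and $M_k$ make sense for all complex parameters. Put $\alpha=e^{2\pi ia}$, $\beta=e^{2\pi ib}$ and $\gamma_k=e^{2\pi ic_k}$.

For generic parameters we use the matrices of [GM], as given in [GKo, §2.2], and index their basis by complementary subsets. They say that $(M_k-1)(\gamma_kM_k-1)=0$, that the vectors $\varepsilon_J=\prod_{k\in J}(1-\gamma_kM_k)\varepsilon_\emptyset$ form a basis, and that $M_0\varepsilon_J=\varepsilon_J-v_J\varepsilon_\emptyset$, where
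$$v_J=\prod_{k\in J}(-\gamma_k)-\delta+\begin{cases}\delta(\alpha+\beta)&\text{if }|J|=n,\\0&\text{otherwise.}\end{cases}$$
Identify $\varepsilon_J$ with $\prod_{k\in J}(1-e^{\pi ic_k}\tau_k)$. On $1-e^{\pi ic_k}\tau_k$, the three forms in the table take the values $-\gamma_k$, $1$ and $-e^{\pi ic_k}$. Also $\theta s_0\prod_{k\geq1}(-e^{\pi ic_k})=\delta(\alpha+\beta)$. So $\varphi(\varepsilon_J)=v_J$, which proves the generic case.

The principal symbols of $E_C$ do not depend on the parameters, and over $X$ their only common zero is the zero section. The family of $D$-modules is therefore $\mathcal O$-coherent on $X\times\mathbb C^{n+2}$. Its fibres have constant dimension $2^n$ by [HT], so it is a holomorphic family of connections. The two characters thus agree for all parameters by continuity. ∎

These matrices depend only on the parameters modulo $\mathbb Z$. We therefore assume $0\le s_k\le2$ for $k\ge1$. Then $s_k=2$ means $c_k\in\mathbb Z$, and $s_k=0$ means $c_k\in\frac12+\mathbb Z$.

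Let $\bar V$ be the quotient of $V$ by the radical of the form. Let $\Lambda\subset GL(\bar V)$ be the group generated by the $R_r$ for all roots $r$. It is normalized by $\widetilde\Gamma$, and it is already generated by the reflections in monomials.

### 2.2 Reduced models

Call a model *reduced* if $n\geq2$ and $s_1,\dots,s_n\neq0$. We allow $s_0=0$.

In a reduced model, $\Lambda$ acts irreducibly on $\bar V$. Indeed, a nonzero invariant subspace is non-orthogonal to some monomial, so it contains that monomial. By (2) it then contains every monomial.

Define
$$K=\mathbb Q(\delta,s_0^2,\dots,s_n^2,\eta),\qquad F=K\cap\mathbb R .$$
The $K$-algebra $V_K$ generated by the $s_k\tau_k$ is a $K$-form of $V$. It is stable under $*$, and $\varphi(V_K)\subset K$. It is also preserved by $R_e$ and by the similitudes $s_k\tau_k$. So every root is a scalar multiple of a vector in $V_K$, and $\Lambda$ is defined over $K$.

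For a suitable root of unity $\zeta$, the group $\widetilde\Gamma$ preserves the $\mathbb Z[\zeta]$-span of the $\tau^I$. Hence its $K$-rational elements preserve an $\mathcal O_K$-lattice in $\bar V_K$.

Let $G$ be the $F$-group of isometries of $\bar V_K$ of determinant 1. If $K\ne F$, the form is a multiple of a Hermitian form and $G$ is special unitary. If $K=F$, then $G$ is symplectic for $\delta=1$ and special orthogonal for $\delta=-1$. We call $\Lambda$ *large* if it contains a finite-index subgroup of $G(\mathcal O_F)$.

**Reduction.** We now attach to $E_C$ a model in $\nu$ variables, which is reduced when $\nu\geq2$. We show that $\Gamma$ is arithmetic if the group $\Lambda$ of that model is large.

A function $f$ solves $E_C$ exactly when $u=x_0^{-a}f(x_1/x_0,\dots,x_n/x_0)$ satisfies
$$(x_k\partial_k^2+c_k\partial_k)u=(x_0\partial_0^2+c_0\partial_0)u\quad\text{for all }k$$
(see [BFGMT, §3]). Permuting $c_0,\dots,c_n$ with $a$ fixed therefore does not change the group generated by $\Gamma$ and the scalar $e^{2\pi ia}$. It also preserves $\delta$ and the denominator $d$. So we may arrange two things:

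- if some $c_k$ lies in $\frac12+\mathbb Z$, then $c_0$ does;
- if some $c_k$ is an integer, then $c_1$ is.

After renumbering, $s_1,\dots,s_\nu\neq0$ and $s_k=0$ for $k>\nu$.

If $\nu<n$, then $s_0=0$, and $V$ is the orthogonal sum of the blocks $\tau^TV_{\{1,\dots,\nu\}}$ for $T\subset\{\nu+1,\dots,n\}$. Each block is a copy of the $\nu$-variable model with $s_0=0$ and the same $\delta$. Every monomial lies in one block, so $\Lambda$ is the direct product of the reflection groups of the blocks. If $\nu=n$, there is just one block.

The $\tau_k$ permute the blocks transitively, so $\bar V$ is irreducible under $\widetilde\Gamma$. On the radical $R_e$ acts trivially, so all other composition factors are characters of finite order. Thus $\Gamma$ is commensurable with the image of $\widetilde\Gamma$ in $GL(\bar V)$.

In that image, $\Lambda\langle\tau_1^2,\dots,\tau_n^2\rangle$ has finite index. It acts on each block by lattice-preserving $K$-isometries whose determinants are roots of unity. So if the reflection group of one block is large, then $\Gamma$ is commensurable with $G(\mathcal O_F)^{2^{n-\nu}}$ and is arithmetic.

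If the monodromy is irreducible, the radical is zero, because it is an invariant subspace.

**From now on the model is reduced, and $n$ stands for $\nu$.**

### 2.3 Coxeter elements

For a proper subset $J\subset\{1,\dots,n\}$ put
$$C_J=\prod_{I\subset J}R_{\tau^I},\qquad D_J=\delta\prod_{k\in J}(-\tau_k^{-2}).$$
In the product defining $C_J$, each set stands to the left of its supersets. The next lemma is the standard computation of a Coxeter element from a triangular form.

**Lemma 2.2.** *The pairing $P(xu^*)$ is nondegenerate on $V_J$, and $\langle x,u\rangle=P((1-D_J)xu^*)$ for $x,u\in V_J$. For every $v\in V$ we have $C_Jv=v-x$, where $x\in V_J$ is determined by*
$$P(xu^*)=\langle v,u\rangle\quad\text{for all }u\in V_J.\tag{3}$$
*In particular, $C_J$ acts on $V_J$ as multiplication by $D_J$, acts trivially on $V_J^\perp$, and commutes with $\tau_k$ for $k\in J$.*

*Proof.* On $V_J$ we have $\Omega=0$, and the table gives $\delta Q(x)=P(D_Jx)$. This proves the formula for the form.

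List the monomials $\tau^I$ as $e_1,e_2,\dots$ in the order of the product. Then $P(e_je_i^*)$ equals $0$ for $j<i$, equals $1$ for $j=i$, and equals $\langle e_j,e_i\rangle$ for $j>i$. So the pairing is nondegenerate. Applying the reflections from right to left gives $C_Jv=v-\sum x_ie_i$, where
$$x_i+\sum_{j>i}x_j\langle e_j,e_i\rangle=\langle v,e_i\rangle.$$
This is (3), and the last assertions follow from it. ∎

## 3. A criterion for largeness

We use the following theorem of Tits, Vaserstein, Raghunathan and Venkataramana, in the form stated in [V1, §2]; see also [V2].

**Theorem 3.1.** *Let $H$ be an absolutely almost simple group over a number field $F$, of $F$-rank at least $2$. Let $U^\pm$ be the unipotent radicals of two opposite proper parabolic $F$-subgroups. A subgroup of $H(\mathcal O_F)$ that contains finite-index subgroups of both $U^\pm(\mathcal O_F)$ has finite index.*

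In this section all subspaces lie in $\bar V_K$. We say that a root lies in a subspace if its $K$-rational multiples do.

Let $z\ne0$ be isotropic. Let $U_z$ be the group of isometries that fix $z$ and act trivially on $z^\perp/Kz$. It is the unipotent radical of the stabilizer of $Kz$. Each $u\in U_z$ has a *parameter* $x\in z^\perp/Kz$, defined by
$$uv=v+\langle v,x\rangle z\qquad(v\in z^\perp).$$
When $z^\perp\neq Kz$, the parameter map is the abelianization of $U_z$.

Let $Y_z$ be the set of $x\in z^\perp$ such that, for every $t\in K$, some positive integer multiple of $tx$ is the parameter of an element of $\Lambda\cap U_z$. This is a $K$-subspace containing $z$. It is stable under every element of $\Lambda$ that fixes $z$. Applying this to reflections gives:

$(*)$ *A root that is orthogonal to $z$ but not to $Y_z$ lies in $Y_z$.*

**Proposition 3.2.** *Suppose that some $Y_z$ contains a nondegenerate subspace $Y$ with a nonzero isotropic vector. In the orthogonal case suppose also that $\dim Y\ge3$. Then $\Lambda$ is large.*

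*Proof.* **Step 1.** Choose a root $r$ that is not orthogonal to $z$, and let $H$ be the nondegenerate plane through $z$ and $r$. Since $z^\perp=Kz\oplus H^\perp$, we may assume $Y\subset H^\perp$. Put $W=H\oplus Y$. It has Witt index at least 2, and its special isometry group $G_W$ is absolutely almost simple.

The elements of $U_z$ with parameter in $Y$ form the unipotent radical $U^+$ of the stabilizer of $Kz$ in $G_W$. The parameters of $\Lambda\cap U^+$ span $Y$ over $\mathbb Q$. Hence $\Lambda\cap U^+$ is Zariski dense in $\operatorname{Res}_{F/\mathbb Q}U^+$, and so it has finite index in $U^+(\mathcal O_F)$.

The reflection $R_r$ preserves $W$, and $\langle R_rz,z\rangle\neq0$. So $R_r$ conjugates $U^+$ to an opposite unipotent radical. By Theorem 3.1, $\Lambda$ contains a finite-index subgroup of $G_W(\mathcal O_F)$. Consequently
$$Y_w\supset w^\perp\cap W\quad\text{for every isotropic }0\ne w\in W.\tag{4}$$

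**Step 2.** We show that $Z=Y_w\cap W^\perp$ does not depend on the isotropic vector $0\neq w\in W$.

Let $w,w'\in W$ be isotropic, orthogonal and independent, and let $x\in Y_w\cap W^\perp$. Take $u\in\Lambda\cap U_w$ whose parameter is a positive multiple of $x$. Then $u$ fixes $w'$. Choose $v\in W\cap w'^\perp$ with $\langle v,w\rangle\neq0$. By (4), $uv-v\in Y_{w'}$.

Since $u$ is an isometry, pairing with $w^\perp$ shows that $uv-v\in tx+Kw$ for some $t\in K^\times$. As $w\in Y_{w'}$, we get $x\in Y_{w'}$.

Finally, two non-orthogonal isotropic vectors of $W$ are both orthogonal to a third isotropic vector, because the Witt index is at least 2. This proves the claim.

**Step 3.** Let $r=r_1+r_2$ be a $K$-rational multiple of a root, with $r_1\in W$ and $r_2\in W^\perp$.

Suppose $r_1\neq0$. Choose a totally isotropic plane in $W$ that does not contain $r_1$, and in it a vector $w\neq0$ orthogonal to $r_1$. Then $r$ is orthogonal to $w$ but not to $w^\perp\cap W$. By $(*)$ and (4), $r_2\in Z$.

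Suppose $r_1=0$. Then $(*)$ shows that $r\in Z$ or $r\perp Z$.

So every root lies in $W+Z$ or is orthogonal to it. Irreducibility gives $Z=W^\perp$, and hence $Y_z=z^\perp$. Now repeat Step 1 with $Y=H^\perp$. ∎

To find elements of $Y_z$ we use the following observation. If $z\perp e$ is isotropic and $e+z$ is a root, then
$$R_{e+z}^{-1}R_e\,v=v+\langle v,e\rangle z\qquad(v\in z^\perp).\tag{5}$$
It follows that:

$(**)$ *If for every $t\in K$ there is an integer $N\geq1$ such that $e+Ntz$ is a root, then $e\in Y_z$.*

**Lemma 3.3.** *Let $U_0\subset e^\perp$ be totally isotropic, and let $\Delta$ be its pointwise stabilizer in $\Lambda$. Let $A$ be the field generated by the numbers $\langle ge,e\rangle$ for $g\in\Delta$, and assume these are not all zero. Let $Z$ be the $A$-span of*
$$\{x\in U_0: e+x\text{ is a root}\}.$$
*If $z\neq0$ and $Kz\subset Z$, then $e\in Y_z$.*

*Proof.* Consider the elements $u\in\Delta$ with $(u-1)U_0^\perp\subset U_0$. On this group, $u\mapsto(u-1)|_{U_0^\perp}$ is a homomorphism to $\operatorname{Hom}(U_0^\perp,U_0)$. Let $\mathcal L$ be the $\mathbb Q$-span of its image. Conjugation shows that $\mathcal Lg\subset\mathcal L$ for $g\in\Delta$.

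Since $R_e\in\Delta$ and $\ell\bigl((1-R_e)ge\bigr)=\langle ge,e\rangle\,\ell(e)$, the set $\mathcal Le$ is an $A$-vector space. If $x\in U_0$ and $e+x$ is a root, then $\langle\cdot,e\rangle x\in\mathcal L$ by (5). So $\langle ge,e\rangle x\in\mathcal Le$ for all $g\in\Delta$, and therefore $x\in\mathcal Le$. Thus $Z\subset\mathcal Le$.

Every element of $\mathcal Le$ has a positive integer multiple of the form $ue-e$ with $u\in\Lambda$. Now apply $(**)$. ∎

## 4. Proof of Theorem A

By §2.2 we may assume $s_1=2$. Moreover, either $n\ge5$, or the form on $V$ is nondegenerate and $(n,\delta)\neq(2,-1)$. We must show that $\Lambda$ is large.

### 4.1 The boundary model

Put $y=\tau_1-1$, so that $y^2=0$ and $y^*=-y$. Let $V'$ be the model in the variables $\tau_2,\dots,\tau_n$ with the same $\theta$ and $s_0$. We mark its objects with primes. It has $\delta'=-\delta$ and the same field $K$.

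We have $V=V'\oplus yV'$. For $v,w\in V'$ the table gives
$$\langle yv,w\rangle=\langle v,w\rangle',\qquad\langle v,yw\rangle=-\langle v,w\rangle',\qquad\langle yv,yw\rangle=0.\tag{6}$$
So $v\mapsto yv$ identifies $\bar V'_K$ with the totally isotropic subspace $U=y\bar V_K$.

By Lemma 2.2, $C_{\{1\}}$ commutes with $y$, and $C_{\{1\}}(yv)=yR'_ev$. Thus the group
$$\Pi=\langle C_{\{1\}},\tau_2,\dots,\tau_n\rangle$$
normalizes $\Lambda$, commutes with $y$, and acts on $y\bar V$ as $\widetilde\Gamma'$ does on $\bar V'$.

If also $s_2=2$ and $n\geq3$, we repeat the construction to obtain a model $V''$ in $\tau_3,\dots,\tau_n$. We need the following bounds:
$$\dim\bar V'\ge2;\qquad\text{if }\delta=-1,\text{ then }\dim\bar V'\ge4\text{ and, when defined, }\dim\bar V''\ge2.\tag{7}$$
If the form on $V$ is nondegenerate, so are the forms on $V'$ and $V''$, and (7) is clear. If $n\ge5$, we use (1) and (2):

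- For $\delta\ne-1$, the vectors $\tau_2,\tau_3\in V'$ are orthogonal and non-isotropic.
- For $\delta=-1$, the planes $\tau_3V_{\{2\}}$ and $\tau_4V_{\{2\}}$ in $V'$ are orthogonal and nondegenerate. The vectors $\tau_3,\tau_4\in V''$ are orthogonal and non-isotropic.

### 4.2 The case $\delta\neq-1$

**Transvections.** Let $p$ be the order of $-\delta$, and put $\kappa=2p/(1+\delta)$. We have $D_{\{1\}}=-\delta(1-2y)$. By Lemma 2.2, $V_{\{1\}}$ is a hyperbolic plane, and $C_{\{1\}}^p$ acts as $1-2py$ on it and trivially on its orthogonal complement. That is, $C_{\{1\}}^pv=v+\kappa\langle v,y\rangle y$.

Conjugating by $\Pi$, we find that $\Lambda$ contains the commuting transvections
$$T_rv=v+\kappa\langle v,yr\rangle\,yr\qquad(r\text{ a root of }V').$$
They fix $U$ pointwise, and
$$T_re=e-\kappa\delta\,\overline{\varphi'(r)}\,yr.\tag{8}$$

We apply Lemma 3.3 with $U_0=U\cap e^\perp$. For a root $r$ of $V'$ put
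$$r^\circ=r-\frac{\varphi'(r)}{1+\delta}\,e,\qquad x(r)=\overline{\varphi'(r)}\;yr^\circ\in U_0 .$$
The root $\tilde r=R_e'r$ satisfies $\varphi'(\tilde r)=-\delta\varphi'(r)$. So (8) gives $T_{\tilde r}T_r^{-1}e=e+2p\,x(r)$. Hence $x(r)\in Z$.

**The field $A$.** We have $\langle e,e\rangle=1-\delta$ and $\langle T_re,e\rangle=1-\delta-\kappa\delta|\varphi'(r)|^2$. These are not all zero, and $A$ contains $\delta$ and every $|\varphi'(r)|^2$. We claim that
$$s_0^2,\ s_2^2,\dots,s_n^2,\ \eta+\bar\eta\ \in\ \mathbb Q\bigl(\delta,\ |\varphi'(r)|^2: r\text{ a root of }V'\bigr).\tag{9}$$
For $n\ge3$, and for any $\delta$, this follows from
$$\varphi'(\tau_k)=s_k,\qquad\varphi'(\tau_2^{-1}\tau_3\cdots\tau_n)=-\theta s_0,\qquad\varphi'(\tau_2\cdots\tau_n)=s_2\cdots s_n+\theta s_0 .$$

For $n=2$, the space $V'$ is a nondegenerate plane. For $g\in\widetilde\Gamma'$, the Gram determinant of $e,ge$ is $\operatorname{Gr}(g)=(1+\delta)^2-\delta|\varphi'(ge)|^2$. By Cayley–Hamilton, $\operatorname{Gr}(g^2)=|\operatorname{tr}g|^2\operatorname{Gr}(g)$. The elements $\tau_2$ and $R_e'\tau_2$ have traces $s_2$ and $-\theta s_0$, and they have the same nonzero Gram determinant. This yields $s_2^2$ and $s_0^2$. Then $\varphi'(\tau_2)=s_2+\theta s_0$ yields $\eta+\bar\eta$, which proves (9).

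Since $\eta+\bar\eta=(1+\theta^{-2})\eta$, we have $A=K$ except possibly when $\theta^2=-1$ and $s_0\ne0$.

**A $K$-line in $Z$.** By (7), some $\tau_k$ is not proportional to $e$ in $\bar V'$. Also $\varphi'(\tau_k)\neq0$; for $n=2$ this holds because $\delta\neq-1$ makes $\theta$ non-real. So $x(\tau_k)\neq0$. If $A=K$, take $z=x(\tau_k)$.

Otherwise $\theta^2=-1$, which forces $n$ to be even and $\delta=1$. Now $K=A+A\eta$, so it suffices to find $z\neq0$ with $z,\eta z\in Z$.

- Let $n=2$. Then $x(\tau_2^{\pm1})=(\pm s_2-\theta s_0)\,y\tau_2^\circ$, so $z=s_2\,y\tau_2^\circ$ works.
- Let $n\ge4$. Take $z=s_2s_3\,y\tau_2\tau_3^{-1}=s_3^2\,x(\tau_2)-x(\tau_2\tau_3)$. It is nonzero because roots of $V'$ have norm 2. For each $r=\tau_2\tau_3^{-1}\tau_4^{\pm1}\cdots\tau_n^{\pm1}$ we have $\varphi'(r)=\pm\theta s_0$, so $\theta s_0\,yr^\circ\in Z$. The sum of these vectors is $\theta s_0s_4\cdots s_n\,y\tau_2\tau_3^{-1}=\eta z/(2s_2^2s_3^2)$.

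In every case Lemma 3.3 gives $e\in Y_z$. Since $T_e$ fixes $z$, also $T_ee=e-2py\in Y_z$. So $Y_z$ contains a hyperbolic plane. The group $G$ is not orthogonal, so Proposition 3.2 shows that $\Lambda$ is large.

### 4.3 The case $\delta=-1$

Here $n\ge3$ and $\delta'=1$. The form on $\bar V'$ is skew-Hermitian, and $\Lambda'$ is generated by the transvections $1-\rho_r$, where $\rho_r=\langle\cdot,r\rangle' r$.

**The Lie algebra of $\Lambda'$.** Let $\mathfrak h$ be the $\mathbb Q$-span of the $\rho_r$. For $j\in\mathbb Z$,
$$(1-j\rho_r)S(1+j\rho_r)=S-j[\rho_r,S]-j^2\rho_rS\rho_r.$$
So a $\mathbb Q$-space of operators normalized by $\Lambda'$ is stable under $S\mapsto[\rho_r,S]$ and $S\mapsto\rho_rS\rho_r$. In particular, $\mathfrak h$ is a Lie algebra. We claim that $\mathfrak h=\operatorname{Lie}G'(F)$.

By conjugation, the set $\{t\in F:t\rho_r\in\mathfrak h\}$ does not depend on the root $r$. It is stable under multiplication by each $|\varphi'(r)|^2$, because $\rho_e\rho_r\rho_e=-|\varphi'(r)|^2\rho_e$. By (9) and $\theta^2=\pm1$, these numbers generate $F$. So $\mathfrak h$ is an $F$-vector space.

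The complex Zariski closure $H$ of $\Lambda'$ is connected and irreducible, and its Lie algebra is $\mathbb C\mathfrak h$. A connected irreducible subgroup of $SL$ that contains a transvection is $SL$ or a symplectic group ([BH, §6]; see also [GKo, §2.3]).

If $K=F$, then $H$ is the symplectic group of the given form. If $K\neq F$, the number
$$\langle e,\tau_2\rangle'\,\langle\tau_2,\tau_2\cdots\tau_n\rangle'\,\langle\tau_2\cdots\tau_n,e\rangle'=(s_2\cdots s_n)^2+\eta/2$$
is not real. It is the trace of a product of three operators $\rho_r$, so some element of $\Lambda'$ has non-real trace. An operator preserving both a nondegenerate Hermitian form and a symplectic form has real trace. Hence $H=SL$.

In both cases $\operatorname{Lie}G'(F)$ is an $F$-form of $\operatorname{Lie}H$ that contains $\mathfrak h$. The claim follows.

**Unipotent elements.** Identify $U$ with $\bar V'_K$. By (6), for $S\in\operatorname{End}_K(U)$ the operator $1+Sy$ on $\bar V_K$ is an isometry exactly when $S$ is self-adjoint for $\langle\,,\rangle'$. Put
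$$\mathcal S=\{S:\ 1+NSy\in\Lambda\text{ for some integer }N\ge1\}.$$
This is a $\mathbb Q$-vector space. Conjugation by $\Pi$ shows that $\Lambda'$ normalizes it. We now show that it contains a non-scalar operator.

The element $D_{\{1,2\}}=-\tau_1^{-2}\tau_2^{-2}$ has no eigenvalue 1, since $s_2\ne0$. So $V_{\{1,2\}}$ is nondegenerate. Let $E$ be the orthogonal projection of $\bar V$ onto it. It commutes with $\tau_1$ and $\tau_2$.

Suppose $s_2\ne2$. Choose an even $p>0$ with $\tau_2^{2p}=1$. Then $C_{\{1,2\}}^p=1-2pEy$. So $\mathcal S$ contains $E|_U$, which has rank 2 and is non-scalar by (7).

Suppose $s_2=2$. Put $y_2=\tau_2-1$ and $w=y+y_2$, so that $w^2=2yy_2$ and $w^3=0$. Then $C_{\{1,2\}}^2=\exp(-4wE)$. By (7) we can choose $k\geq3$ such that $\tau_k$ is not proportional to $e$ in $\bar V''$. Put $E_k=\tau_kE\tau_k^{-1}$. The group commutator of $\exp(-4wE)$ and $\exp(-4wE_k)$ is
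$$1+32\,y_2[E,E_k]\,y\in\Lambda.$$
On $yy_2\bar V\cong\bar V''$, the operators $E$ and $E_k$ are the orthogonal projections onto the lines through $e$ and $\tau_k$. These lines are distinct. They are not orthogonal: $\varphi''(\tau_k)$ equals $s_k$ if $n\ge4$, and equals $s_3+\theta s_0$ with $\theta=\pm i$ if $n=3$. So the two projections do not commute. Therefore $y_2[E,E_k]|_U$ is a nonzero nilpotent element of $\mathcal S$.

**Conclusion.** The span of $[\mathfrak h,\mathcal S]$ lies in $\mathcal S$. It is a nonzero $\mathfrak h$-stable $F$-space of traceless self-adjoint operators. The traceless self-adjoint operators form an irreducible representation of $\mathfrak h$: the adjoint representation in the unitary case, and the primitive part of the exterior square in the symplectic case. So $\mathcal S$ contains all of them.

By (7), choose $0\neq z'\in\bar V'_K$ orthogonal to the nondegenerate plane $V_{\{2\}}\subset\bar V'$. Choose $f\in\bar V'_K$ with $\langle e,f\rangle'=1$. For $x\in Kz'$, the operator
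$$v\mapsto\langle v,f\rangle'x-\langle v,x\rangle'f$$
is self-adjoint and sends $e$ to $x$. Subtracting a multiple of the orthogonal projection onto $V_{\{2\}}^\perp$ makes it traceless without changing the image of $e$. Hence $e+Nyx$ is a root for some $N\geq1$.

Put $z=yz'$. By $(**)$, $e\in Y_z$. The roots $e,\tau_1,\tau_2,\tau_1\tau_2$ are all orthogonal to $z$, so they lie in $Y_z$ by (2) and $(*)$. They span a nondegenerate 4-dimensional space that contains the isotropic vector $y$. By Proposition 3.2, $\Lambda$ is large. This proves Theorem A. ∎

## 5. Proof of Theorem B

Let $J$ and $B$ be disjoint subsets of $\{5,\dots,n\}$ on which $s_k$ takes one value $s\in(0,2)$, and suppose $|B|=2h\geq2$. Write $C=C_J$ and $D=D_J$. Let $\Lambda_J\subset\widetilde\Gamma$ be the group generated by the $R_{\tau^I}$ with $I\subset J$.

For $\emptyset\ne I\subset B$ put $v_I=s^{-|I|}(\tau^{I})^{-1}$. For $u\in V_J$ we have
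$$\langle v_I,u\rangle=-\delta Q(u^*)=-P(Du^*).\tag{10}$$
The right side does not depend on $I$. So for $g\in\Lambda_J$ the vector
$$\chi(g)=(g-1)v_I\in V_J$$
does not depend on $I$ either. By (3), $\chi(C)=D$.

Call a list $g_1,\dots,g_N\in\Lambda_J$ *balanced* if $\sum_j\chi(g_j)=0$ and $\chi(g_1)\ne0$.

**Proposition 5.1.** *If there is a balanced list of length $N\le2^h$, then $\Lambda$ is large.*

*Proof.* **An isotropic vector.** Choose distinct $h$-element subsets $I_1,\dots,I_N$ of $B$. By (1), the spaces $\tau^{I_j}V_J$ are mutually orthogonal. So the product of the elements $\tau^{I_j}g_j(\tau^{I_j})^{-1}$ sends $e$ to $e+z$, where
$$z=s^h\sum_j\tau^{I_j}\chi(g_j)\in V_K.$$
We have $\langle z,e\rangle=s^{2h}\sum_jP(\chi(g_j))=0$. Since the root $e+z$ has the same norm as $e$, the vector $z$ is isotropic.

For $u\in V_J$,
$$\langle z,\tau_4\tau^{I_1}u\rangle=-\delta s_4s^h\,Q(\chi(g_1)u^*),$$
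which is nonzero for a suitable $u$. Hence $z\neq0$ in $\bar V$, and $V_{\{4,\dots,n\}}$ contains a $K$-rational hyperbolic plane.

**Roots orthogonal to $z$.** Let $\mathcal M$ consist of $e$, $\tau_1$, and all monomials $\tau^m$ such that each of $1,0,-1$ occurs among $m_1,\dots,m_4$. By (1) and $\langle z,e\rangle=0$, all of them are orthogonal to $z$.

Join two elements of $\mathcal M$ if their ratio is some $\tau_k^{\pm1}$. This graph is connected. Indeed, while three of the first four exponents hold the values $1,0,-1$, all other exponents can be changed freely. This lets us move any of the three values to the spare position. Also $e,\tau_1,\tau_1\tau_2^{-1}$ is a path.

**The field.** Apply Lemma 3.3 with $U_0=Kz$. For $r_1,\dots,r_l\in\mathcal M$, the field $A$ contains
$$\bigl\langle(1-R_{r_l})\cdots(1-R_{r_1})e,\,e\bigr\rangle=\langle e,r_1\rangle\langle r_1,r_2\rangle\cdots\langle r_l,e\rangle .$$
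It also contains $\delta$. Following paths out and back and using (2), we get $s_k^2\in A$ for all $k\geq1$. In particular the numbers $\langle ge,e\rangle$ are not all zero.

The elements $r=\tau_1\tau_2^{-1}$ and $r'=\tau_2\tau_3^{-1}\cdots\tau_n^{-1}$ of $\mathcal M$ satisfy
$$\langle r,r'\rangle=\varphi(\tau_1\tau_2^{-2}\tau_3\cdots\tau_n)=-(s_1s_3\cdots s_n+\theta s_0s_2).$$
Complete this pair to a cycle by paths from $e$ to $r$ and from $r'$ to $e$. Together these paths take an even number of steps in direction 2 and an odd number in every other direction. So $A$ contains $s_1s_3\cdots s_n\langle r,r'\rangle$. It therefore contains $\eta$, and hence $s_0^2$. Thus $A=K$, and $e\in Y_z$.

**Conclusion.** By $(*)$ and connectedness, every element of $\mathcal M$ lies in $Y_z$. So $Y_z$ contains the image of the $K$-points of $V_{\{4,\dots,n\}}$ under the $K$-rational similitude $s_1s_2\tau_1\tau_2^{-1}$. This image contains a hyperbolic plane. In the orthogonal case the form has rank at least 3 on it, because $\tau_4,\tau_5,\tau_6$ are mutually orthogonal of norm 2. Proposition 3.2 applies. ∎

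It remains to construct balanced lists. Write $s^2=2-\zeta-\zeta^{-1}$, where $\zeta=-e^{2\pi ic_k}\neq1$ for some $k\in B$. The operator $D$ is semisimple on $V_J$. Its eigenvalues are the numbers $\delta\zeta^{\pm1\pm\dots\pm1}$, with $|J|$ signs. Fix $p\geq6$ with $\zeta^p=\delta^p=1$. Then $D^p=1$.

**Lemma 5.2.** *If $D$ has the eigenvalue $1$, then the list $C^p,C^{-p}$ is balanced.*

*Proof.* We have $\chi(C^p)=D+\dots+D^p\neq0$. Since $C^p$ is trivial on $V_J$, we have $\chi(C^{-p})=-\chi(C^p)$. ∎

**Lemma 5.3.** *If $|J|=2p^2$, there is a balanced list of length at most $2^{7p^2}$.*

*Proof.* By Lemma 5.2 we may assume that $D-1$ is invertible. Then
$$1+C+\dots+C^{p-1}=0\quad\text{on }V_J.\tag{11}$$
Put $w=D/(D-1)\in V_J$. By Lemma 2.2 and (10), $w-v_I$ is orthogonal to $V_J$. So $\chi(g)=(g-1)w$. It therefore suffices to find $N\leq2^{7p^2}$ elements $g_j$, one of them equal to $C$, with $\sum g_jw=Nw$.

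For $x\in\mathbb Z[\Lambda_J]$, let $\|x\|$ be the sum of the absolute values of its coefficients. Define the *cost* of a number $t$ as the least $\|x\|$ such that $xe=te$. Cost is subadditive and submultiplicative. We first find an integer that is much larger than its cost.

For $J'\subset J$, rules (1) and (2) give
$$(1-R_e^{-1})\Bigl(1-\prod_{k\in J'}R_{\tau_k}\Bigr)e=|J'|\,s^2e .$$
So $s^2$ and $2p^2s^2$ both have cost at most 4. Then $\zeta+\zeta^{-1}=2-s^2$ has cost at most 6. By the Chebyshev recurrence, $\zeta^j+\zeta^{-j}$ has cost at most $7^j$ for $j\geq1$. Reducing $j$ to the range $0\le j\le p/2$ shows that every $\zeta^j+\zeta^{-j}$ has cost at most $3^p$.

Put
$$u=\frac{p^2}{s^2}=\Bigl(\sum_{j=0}^{p-1}j\zeta^j\Bigr)\Bigl(\sum_{j=0}^{p-1}j\zeta^{-j}\Bigr),\qquad L=3p.$$
Expanding the product writes $u^L$ as a sum of at most $(p^4/4)^L$ terms, each equal to $1$ or to some $\zeta^j+\zeta^{-j}$. So the integer
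$$M=(2p^4)^L=(2p^2s^2)^Lu^L$$
has cost at most
$$4^L\cdot3^p(p^4/4)^L=(3/8)^pM<M/p^2 .$$
Choose $x$ with $xe=Me$ and $\|x\|<M/p^2$.

Since $\langle w,e\rangle=-\delta$, we have $(1-R_e^{-1})w=e$. Also $\sum_{j<p}jC^{j+1}e=pw$. Hence
$$\xi=\Bigl(\sum_{j=0}^{p-1}jC^{j+1}\Bigr)\,x\,(1-R_e^{-1})$$
satisfies $\xi w=pMw$ and $\|\xi\|<M$.

Using (11), replace each negative term $-g$ of $\xi$ by $Cg+\dots+C^{p-1}g$. This gives a sum $\xi^+$ of $m<pM$ group elements with $\xi^+w=pMw$. Then
$$p\,\xi^++(pM-m)(1+C+\dots+C^{p-1})$$
is a sum of exactly $N=p^2M$ group elements, including $C$, and it sends $w$ to $Nw$. Finally, $\log_2p\le p/2$ gives
$$\log_2N=2\log_2p+3p(1+4\log_2p)\le 4p+6p^2\le7p^2.\qquad∎$$

*Proof of Theorem B.* Pass to the reduced model, which has $n\ge32d^3$ variables. If some $s_k$ equals 2, apply Theorem A(2).

Otherwise $d\ge3$, and $s_1,\dots,s_n$ take at most $(d-1)/2$ values. So one value occurs at least $64d^2$ times. Put $p=2d$, so that $64d^2=16p^2$. Since $n\geq64d^2+4$, after renumbering we can choose $J$ and $B$ as above with $|J|=2p^2$ and $|B|=14p^2$. Lemma 5.3 and Proposition 5.1 show that $\Lambda$ is large. ∎

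## 6. Consequences and limits

*Proof of Corollary C.* (1) The system is irreducible, since neither $a$ nor $b$ is congruent modulo $\mathbb Z$ to a sum of some of the $c_1,\dots,c_n$ [HT, GM]. We have $\nu=n$, $K=\mathbb Q$ and $\delta=(-1)^{n+1}$. Apply Theorem A(1).

(2) By [BFGMT, §§3–4], the banana solutions form a sub-local system of corank one in the homogeneous $F_C$ system of §2.2, with
$$c_0=t/2,\qquad c_k\equiv-t/2\pmod{\mathbb Z}\quad(k\geq1),\qquad a=c_0+\dots+c_n-n .$$
Here $\nu=n$. The subsystem has $\bar V$ as a composition factor, so its semisimplified monodromy is commensurable with $\Gamma$. If $t$ is an even integer, apply Theorem A(2).

If $t\notin\mathbb Z$, all the $s_k$ with $k\ge1$ are equal and lie in $(0,2)$. Moreover $\delta=\zeta^{1-n}$ with $\zeta=e^{\pi i(1-t)}$. Choose $J$ with $|J|\le q-1$ and $\delta=\zeta^{|J|}$. Then $D_J$ has the eigenvalue 1. Lemma 5.2 and Proposition 5.1 with $h=1$ apply as soon as $n\ge|J|+6$. ∎

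**The exceptions in Theorem A(1) are necessary.** The Hecke triangle groups $(2,q,\infty)$ are non-arithmetic for $q=5$ and for $q\ge7$ [Ta].

- For $\nu=1$, take any $n$, put $c_1=1$, and put all other $c_k$, including $c_0$, in $\frac12+\mathbb Z$. Choose $a$ so that $\delta=e^{2\pi i/q}$. On the block $V_{\{1\}}$, the operator $\tau_1$ is unipotent, $R_e$ has eigenvalues $1$ and $\delta$, and $\operatorname{tr}(R_e\tau_1)=0$. So the stabilizer of this block acts projectively as the Hecke group, and $\Gamma$ is thin. This also shows that $\nu$ cannot be replaced by $n$ in Theorem B.
- For $n=\nu=2$ and $\delta=-1$, take $c_1+c_2=a+b+1$. Bailey's formula [Ba] reads
$$F_4\bigl(a,b;c_1,c_2;x(1-y),y(1-x)\bigr)={}_2F_1(a,b;c_1;x)\;{}_2F_1(a,b;c_2;y).$$
It makes $\Gamma$ commensurable with a tensor product of two Gauss monodromy groups. The exponent differences $0,\frac1q,\frac12$ give thin examples.

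**What remains open.** The theorems do not decide the case where no $c_k$ is an integer and $d$ is large compared with $\nu$. In that range the form can be definite at some real place. Then $\Gamma$ has no nontrivial unipotent elements, and a different method is needed.

## References

- [Ba] W. N. Bailey, *A reducible case of the fourth type of Appell's hypergeometric functions of two variables*, Quart. J. Math. 4 (1933).
- [BDN] J. Bajpai, D. Dona, M. Nitsche, *Arithmetic monodromy in Sp(2n)*, Groups Geom. Dyn. 20 (2026), 55–61.
- [BFGMT] G. Brunello, W. Flieger, Y. Goto, S.-J. Matsubara-Heo, N. Takayama, *Banana D-modules*, arXiv:2611.27546.
- [BH] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989), 325–354.
- [BT] C. Brav, H. Thomas, *Thin monodromy in Sp(4)*, Compos. Math. 150 (2014), 333–343.
- [DM] P. Deligne, G. D. Mostow, *Monodromy of hypergeometric functions and non-lattice integral monodromy*, Publ. Math. IHÉS 63 (1986).
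- [G1] Y. Goto, *The monodromy representation of Lauricella's hypergeometric function $F_C$*, arXiv:1403.1654.
- [G2] Y. Goto, *Lauricella's $F_C$ with finite irreducible monodromy group*, arXiv:1905.00250.
- [GKa] Y. Goto, J. Kaneko, *The fundamental group of the complement of the singular locus of Lauricella's $F_C$*, arXiv:1710.09594.
- [GKo] Y. Goto, K. Koike, *Picard–Vessiot groups of Lauricella's hypergeometric systems $E_C$ and Calabi–Yau varieties arising integral representations*, arXiv:1807.10890.
- [GM] Y. Goto, K. Matsumoto, *Irreducibility of the monodromy representation of Lauricella's $F_C$*, arXiv:1703.09401.
- [HT] R. Hattori, N. Takayama, *The singular locus of Lauricella's $F_C$*, J. Math. Soc. Japan 66 (2014), 981–995.
- [SV] S. Singh, T. N. Venkataramana, *Arithmeticity of certain symplectic hypergeometric groups*, Duke Math. J. 163 (2014).
- [Ta] K. Takeuchi, *Arithmetic triangle groups*, J. Math. Soc. Japan 29 (1977).
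- [Te] T. Terasoma, *Fundamental group of non-singular locus of Lauricella's $F_C$*, arXiv:1803.06609.
- [V1] T. N. Venkataramana, *Monodromy of cyclic coverings of the projective line*, Invent. Math. 197 (2014); arXiv:1204.4778.
- [V2] T. N. Venkataramana, *Unipotent generators for arithmetic groups*, arXiv:2201.00306.
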